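\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\numberwithin{equation}{section}\numberwithin{thm}{section}
\newcommand{\p}{\partial}
\newcommand{\bx}{\mathbf{x}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\im}{im}

\begin{document}

\title{\bf\Large The generalized Davey-Stewartson equations: sharp conditions for Kac-Moody-Virasoro symmetry and for reduction to DS equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all point maps between Davey-Stewartson (DS) type systems with any number of mean fields. For the generalized Davey-Stewartson (GDS) equations this gives necessary and sufficient conditions for Kac-Moody-Virasoro symmetry and for the presence of the DS algebra, correcting a theorem of G\"ung\"or and Aykanat. The Virasoro symmetry can be absent only when the system reduces to a DS system. We also settle their equivalence question: no invertible transformation of finite order relates the GDS and DS equations, but on an explicit hypersurface of parameters the GDS equations generically split into a DS system and a free linear equation. Generic GDS equations fail the Painlev\'e test despite their Virasoro symmetry.
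\end{abstract}

\section{Introduction}

The interaction of a short wave with two long waves in an elastic medium with couple stresses is described by the generalized Davey-Stewartson (GDS) equations of Babaoglu and Erbay \cite{BE}. In the differentiated form used in \cite{GA} they read
\begin{equation}\label{GDS}
\begin{split}
&i\psi_t+\delta\psi_{xx}+\psi_{yy}=\chi\rho\psi+\gamma(w+\phi)\psi,\qquad \rho=|\psi|^2,\\
&w_{xx}+n\phi_{xx}+m_2w_{yy}=\rho_{xx},\\
&nw_{yy}+\lambda\phi_{xx}+m_1\phi_{yy}=\rho_{yy}.
\end{split}
\end{equation}
Here $\psi$ is complex, while $w$, $\phi$ and the constants are real. We assume $\delta\gamma\ne0$ and exclude the degenerate case $\lambda=m_1-n^2=m_1m_2=0$, in which the determinant of the last two equations vanishes identically. The physical relation among the constants will not be needed.

Champagne and Winternitz \cite{CW} showed that the integrable Davey-Stewartson (DS) equations have a Kac-Moody-Virasoro (KMV) symmetry algebra, called the DS algebra. G\"ung\"or and Aykanat \cite{GA} (see also \cite{G}) stated that \eqref{GDS} has a KMV algebra isomorphic to it exactly when
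\begin{equation}\label{old}
m_2\delta+n+1=0,\qquad m_1\delta+n\delta+\lambda=0.
\end{equation}
They proposed this case as a candidate for integrability, and asked whether an invertible point transformation relates the GDS and DS equations.

Li, Ye and Chen \cite{LYC} later reported a larger KMV algebra, with eight arbitrary functions of time, and obtained finite transformations by a direct method. The generic eight-function algebra below is thus due to them. Fiber-preserving transformations of DS systems with one mean field were found in \cite{GO}. Eden and G\"urel \cite{EG} applied the Zakharov-Shulman method to a class of GDS systems and found integrability only in cases reducible to DS. We have not had access to the full texts of \cite{LYC,EG}, and no proof below depends on them.

This article gives necessary and sufficient conditions valid for all admitted parameter values. Put
\[
\Delta=\lambda m_2-(1-n)(m_1-n),\qquad
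\Sigma=(1+\delta m_2)(\lambda+\delta m_1)-\delta n^2,
\]
and let $L$ be the Lie point symmetry algebra of \eqref{GDS}. The main results are the following.
\begin{enumerate}
\item $L$ contains a KMV algebra if and only if either $\Delta\ne0$ or
\begin{equation}\label{exc}
\lambda=\delta m_1(n-1),\qquad n=m_1(1+\delta m_2).
\end{equation}
\item $L$ is never isomorphic to the DS algebra. It has a subalgebra isomorphic to the DS algebra if and only if, for some real $\alpha$,
\begin{equation}\label{new}
(1+\delta m_2)\alpha+n(1-\alpha)=0,\qquad
\delta n\alpha+(\lambda+\delta m_1)(1-\alpha)=0.
\end{equation}
For $\Delta\neq0$ this is the single equation $\Sigma=0$. Conditions \eqref{old} are the case $\alpha=1/2$, so they are sufficient but not necessary.
\item A point map from \eqref{GDS} onto a DS type system exists if and only if $\Delta=0$. An invertible transformation never exists, even if it may depend on derivatives of any finite order.
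\item If $\lambda m_2\Delta\ne0$, then \eqref{GDS} fails the Painlev\'e test.
\end{enumerate}

In Section 2 we derive these from results on systems with any number of mean fields. We first find all point maps, then the symmetry algebra and its structure, and finally turn to the relation with DS equations and to integrability.

\section{The symmetry group, the structure of its Lie algebra and the relation to DS equations}

Write $\bx=(x,y)$, $\p=(\p_x,\p_y)$ and
\[
\omega(\xi)=\delta\xi_1^2+\xi_2^2,\qquad
\ip{\bx_1}{\bx_2}=x_1x_2/\delta+y_1y_2,\qquad r(\bx)=\ip\bx\bx .
\]
We study the systems
\begin{equation}\label{S}
\begin{split}
E&\equiv i\psi_t+\omega(\p)\psi-V\psi=0,\qquad V=\chi\rho+\Gamma\bw,\\
F&\equiv A(\p)\bw-b(\p)\rho=0,\qquad \bw\in\R^N.
\end{split}
\end{equation}
Here $\Gamma\ne0$ is a constant row. The $N\times N$ matrix $A(\xi)=A^{jl}\xi_j\xi_l$, with $A^{jl}=A^{lj}$, and the column $b(\xi)$ consist of real quadratic forms, and $\det A\not\equiv0$. Systems with $N=1$ are said to be of \emph{DS type}. For \eqref{GDS} we have $\bw=(w,\phi)^T$ and
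\[
\Gamma=\gamma(1,1),\qquad
A=\begin{pmatrix}\xi_1^2+m_2\xi_2^2&n\xi_1^2\\ n\xi_2^2&\lambda\xi_1^2+m_1\xi_2^2\end{pmatrix},\qquad
b=\begin{pmatrix}\xi_1^2\\ \xi_2^2\end{pmatrix}.
\]
The \emph{trace} of a quadratic form $k$ is the number $\hat k=\frac12k(\p)r$, and $\hat A$ is the matrix of traces of the entries of $A$.

Call \eqref{S} \emph{reducible} if
\begin{equation}\label{red}
cA(\xi)=k(\xi)\Gamma
\end{equation}
for some constant row $c\ne0$ and some quadratic form $k$. Call it \emph{regular} if $N\ge2$ and $A(\xi)$ is injective on the complexification of $\ker\Gamma$ for every nonzero $\xi\in\C^2$. Regularity is a generic property. A regular system is not reducible: under \eqref{red}, $A(\xi)$ maps $\ker\Gamma$ to $\ker c$, and the determinant of this map has a nontrivial complex zero.

For \eqref{GDS}, $\ker\Gamma$ is spanned by $e_-=(1,-1)^T$, and $Ae_-$ has the components
\[
\ell_1=(1-n)\xi_1^2+m_2\xi_2^2,\qquad \ell_2=-\lambda\xi_1^2+(n-m_1)\xi_2^2 .
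\]
These are linearly dependent exactly when $\Delta=0$. So \eqref{GDS} is regular if $\Delta\ne0$ and reducible if $\Delta=0$. In the second case we may take
\begin{equation}\label{ck}
c_1(1-n)=c_2\lambda,\qquad c_1m_2=c_2(m_1-n),\qquad \gamma k=c_1\xi_1^2+c_2m_1\xi_2^2,
\end{equation}
and $c$ is unique up to a factor.

\paragraph{Point maps.}
Let $U=(\operatorname{Re}\psi,\operatorname{Im}\psi,\bw)$, and mark a second system of the form \eqref{S} by tildes. We allow $\tilde N\ne N$. A \emph{point map} is a local smooth submersion $(t,\bx,U)\mapsto(\tilde t,\tilde\bx,\tilde U)$ that takes solutions to solutions whenever the image of the graph is a graph. We use the direct method, as was done for Schr\"odinger equations in \cite{PKE,KP}, but assume neither invertibility nor preservation of fibers.

The principal symbol of \eqref{S} is block triangular, with determinant $\omega^2\det A$. After a linear change of $x,y$ the system can therefore be solved for $U_{xx}$. By the Cauchy-Kovalevskaya theorem, every jet satisfying the system belongs to a solution. Each transformed equation is affine in the second derivatives of $U$. It is therefore a linear combination of the original equations, with coefficients depending on the first jet.

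\emph{Step 1: the independent variables.}
Fix a point and a generic first jet over it, so that the total Jacobian $\mathcal J=D(\tilde t,\tilde\bx)/D(t,\bx)$ is invertible. Up to lower order terms, the second derivatives transform by $\tilde U''=B\,U''(\mathcal J^{-1}\cdot,\mathcal J^{-1}\cdot)$. Here $B$ is the map induced on the normal spaces of the graphs, and it is surjective.

The symbol of $\operatorname{Re}\tilde E$ is thus a nonzero constant row multiplied by the form $\omega_*=\tilde\omega\circ\mathcal J^{-T}$ on covectors in $(t,x,y)$. It is also a constant combination of the rows of the symbol of \eqref{S}. Hence $\omega_*$ divides $\omega^2\det A$.

The zero set of $\omega_*$ consists of two complex planes, spanned by the total differentials $D\tilde t$ and $D(\tilde x\pm\sqrt{-\tilde\delta}\,\tilde y)$. They belong to the finite family of planes on which $\omega^2\det A$ vanishes, so they are locally independent of the first jet. But if a function depends on $U$, its total differential does not stay in a fixed plane as the first jet varies. So $\tilde t$ and $\tilde\bx$ do not depend on $U$. Both planes contain $dt$, which gives $\tilde t=\tau(t)$.

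The coefficients of the linear combinations now depend on $(t,\bx,U)$ only. Since $\tilde F$ contains no time derivative,
\begin{equation}\label{comb}
\tilde E=\alpha_1E+\alpha_2\bar E+\alpha_3F,\qquad \tilde F=\Lambda F .
\end{equation}

\emph{Step 2: the short wave.}
Write $\tilde\psi=\Psi(t,\bx,U)$. The terms in $\bw_t$ give $\Psi_\bw=0$, and then $\alpha_3=0$. The terms in $\psi_t$ and $\bar\psi_t$ give $\tau'\alpha_1=\Psi_\psi$ and $\tau'\alpha_2=-\Psi_{\bar\psi}$. The second derivatives give
\[
(\tau'\omega_*-\omega)\Psi_\psi=0,\qquad (\tau'\omega_*+\omega)\Psi_{\bar\psi}=0 .
\]
So exactly one of $\Psi_\psi$, $\Psi_{\bar\psi}$ is nonzero. Composing with the symmetry $(t,\psi)\mapsto(-t,\bar\psi)$ if necessary, we have $\Psi_{\bar\psi}=0$ and $\tau'\omega_*=\omega$.

For fixed $t$, the map $\bx\mapsto\tilde\bx$ is then a homothety of flat metrics, hence affine:
\[
\tilde\bx=|\tau'|^{1/2}O(t)(\bx+\ba(t)),\qquad \tilde r(O\bx)=\operatorname{sgn}(\tau')\,r(\bx).
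\]
Consequently $\tau'(i\p_{\tilde t}+\tilde\omega(\tilde\p))$ equals
\[
\mathcal L=i\p_t-i\bh\cdot\p+\omega(\p),\qquad
\bh=\Bigl(\frac{\tau''}{2\tau'}+O^{-1}O'\Bigr)(\bx+\ba)+\ba' .
\]
The terms quadratic in $\p\psi$ give $\Psi=\Psi_1(t,\bx)\psi+\Psi_0(t,\bx)$. The terms linear in $\p\psi$ give $2(\delta\p_x,\p_y)\Psi_1=i\bh\Psi_1$. Thus $|\Psi_1|$ depends only on $t$, and $\bh$ is a gradient with respect to $\ip\cdot\cdot$. As $O^{-1}O'$ is skew-adjoint, $O$ is constant. The argument of $\Psi_1$ is
\[
\Theta=\frac{\tau''}{8\tau'}\,r(\bx+\ba)+\frac12\ip{\ba'}\bx+\Theta_0(t).
\]
The remaining terms are
\[
\tau'\tilde V(\Psi_1\psi+\Psi_0)=(\Psi_1V+\mathcal L\Psi_1)\psi+\mathcal L\Psi_0 .
\]
Differentiating in $\bw$ shows that $\Psi_0/(\Psi_1\psi)$ is real for an open set of $\psi$, so $\Psi_0=0$. Finally,
\[
\mathcal L\Psi_1/\Psi_1=V_0+i\bigl(\log(|\Psi_1||\tau'|^{1/2})\bigr)',\qquad V_0=\omega(\p\Theta)-\Theta_t .
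\]
Since $V$ and $\tilde V$ are real, $|\Psi_1|=c_0|\tau'|^{-1/2}$ for a constant $c_0>0$, and $\tau'\tilde V=V+V_0$. The function $V_0$ equals $-\frac18\{\tau,t\}r$ plus terms affine in $\bx$, where $\{\tau,t\}$ is the Schwarzian derivative.

\emph{Step 3: the mean fields.}
Define $A_*(\p)=\tilde A(\tilde\p)$ and $b_*(\p)=|\Psi_1|^2\tilde b(\tilde\p)$. Their coefficients depend only on $t$. In $\tilde F=\Lambda F$, the terms quadratic in first derivatives and the terms in second derivatives of $\psi$ give
\[
A_*(\xi)\tilde\bw_{UU}=(b_*-\Lambda b)(\xi)\rho_{UU},\qquad
A_*(\xi)\tilde\bw_\psi=(b_*-\Lambda b)(\xi)\bar\psi .
\]
Hence the real vector $\nu=A_*^{-1}(b_*-\Lambda b)$ is independent of $\xi$, and $\tilde\bw_{UU}=\nu\rho_{UU}$, $\tilde\bw_\psi=\nu\bar\psi$. Since $\tilde\bw_{\psi\psi}=\tilde\bw_{\psi\bw}=0$, the vector $\nu$ is independent of $U$. Also $\tilde\bw_{\bw\bw}=0$, so $\tilde\bw=M\bw+\nu\rho+z$, with $M,\nu,z$ functions of $(t,\bx)$. Collecting terms in $\tilde F=\Lambda F$ now gives
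\begin{equation}\label{fin}
A_*M=\Lambda A,\quad A_*\nu=b_*-\Lambda b,\quad
A_*^{jl}\p_lM=0,\quad A_*^{jl}\p_l\nu=0,\quad A_*(\p)z=0 .
\end{equation}
Conversely, the conditions obtained imply \eqref{comb}. We have proved the following.

\begin{thm}\label{maps}
Up to composition with $(t,\psi)\mapsto(-t,\bar\psi)$, the point maps between systems \eqref{S} are locally exactly the maps
\[
\tilde t=\tau(t),\quad \tilde\bx=|\tau'|^{1/2}O(\bx+\ba),\quad
\tilde\psi=c_0|\tau'|^{-1/2}e^{i\Theta}\psi,\quad \tilde\bw=M\bw+\nu\rho+z,
\]
where $\tau'\neq0$, the matrix $O$ is constant with $\tilde r(O\bx)=\operatorname{sgn}(\tau')r(\bx)$, $M$ is surjective, $\tau'\tilde V=V+V_0$, and \eqref{fin} holds for some $\Lambda(t,\bx)$.
\end{thm}

When the two systems coincide, this describes all point symmetries, including the discrete ones.

\paragraph{The symmetry algebra.}
Let $L$ be the algebra of symmetry vector fields on $I\times\R^2\times\C\times\R^N$, where $I$ is an open interval. Put $\psi=Re^{i\sigma}$ and
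\begin{align*}
T(f)&=f\p_t+\tfrac12f'(\bx\cdot\p-R\p_R)+\tfrac18f''r\,\p_\sigma,\\
X(\bg)&=\bg\cdot\p+\tfrac12\ip{\bg'}\bx\p_\sigma,\qquad W(m)=m\p_\sigma ,
\end{align*}
where $f$, $m$ and the two components of $\bg$ are smooth functions on $I$. These fields span the DS algebra $\mathfrak d$, also known as the Schr\"odinger-Virasoro algebra \cite{H}. Its nonzero brackets are
\begin{gather*}
[T(f_1),T(f_2)]=T(f_1f_2'-f_1'f_2),\qquad [T(f),X(\bg)]=X(f\bg'-\tfrac12f'\bg),\\
[T(f),W(m)]=W(fm'),\qquad
[X(\bg_1),X(\bg_2)]=\tfrac12W(\ip{\bg_1}{\bg_2'}-\ip{\bg_1'}{\bg_2}).
\end{gather*}

Apply Theorem \ref{maps} to the flow of an element of $L$ and differentiate at the identity. The element has the form
\begin{equation}\label{Z}
T(f)+X(\bg)+W(m)+\kappa J\bx\cdot\p+sR\p_R+(-f'\bw+M\bw+\nu\rho+z)\cdot\p_\bw .
\end{equation}
Here $\kappa,s$ are constants, $J\bx=(\delta y,-x)$, and $M,\nu,z$ are new functions of $(t,\bx)$. Let $\theta=\frac18f''r+\frac12\ip{\bg'}\bx+m$, and let a dot denote differentiation along $\xi\mapsto e^{\epsilon J^T}\xi$ at $\epsilon=0$. The conditions of the theorem become
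\begin{gather}
A(\p)z=0,\qquad \Gamma z=-\theta_t,\label{D1}\\
\begin{gathered}
AM-\kappa\dot A=\Lambda A,\qquad A\nu=2sb-\kappa\dot b-\Lambda b,\\
\Gamma M=0,\qquad \Gamma\nu=-2s\chi,\qquad A^{jl}\p_lM=0,\qquad A^{jl}\p_l\nu=0 .
\end{gathered}\label{D2}
\end{gather}
They are also sufficient, because the prolonged field then sends $E$ to $(s-\frac32f'+i\theta)E$ and $F$ to $(\Lambda-2f')F$. The two systems \eqref{D1} and \eqref{D2} have no unknown in common. We write $\pi$ for the homomorphism sending \eqref{Z} to $f\p_t$.

A vector $z$ affine in $\bx$ always satisfies $A(\p)z=0$, so $\bg$ and $m$ are arbitrary. If $f'''(t_0)\neq0$, the quadratic Taylor part of $z(t_0,\cdot)$ yields a vector $p(\bx)$ of quadratic forms with
\begin{equation}\label{p}
A(\p)p=0,\qquad \Gamma p=r .
\end{equation}
Conversely, given such a $p$, the fields
\[
\mathcal T(f)=T(f)-(f'\bw+\tfrac18f'''p)\cdot\p_\bw
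\]
belong to $L$ for every $f$. They have the same brackets as the $T(f)$, by the identity
\[
(f_1f_2'-f_1'f_2)'''=f_1f_2''''+2f_1'f_2'''-2f_1'''f_2'-f_1''''f_2 .
\]
They normalize the two-step nilpotent algebra $\mathfrak n$ of fields \eqref{Z} in which $f,\kappa,s,M,\nu$ vanish and $z$ is affine in $\bx$. So $\{\mathcal T(f)\}\ltimes\mathfrak n$ is a centerless KMV algebra in the sense of \cite{CW,GA}. Moreover, every choice of $\tau$ (with $\tau'>0$), $\ba$ and $\Theta_0$ then gives a finite symmetry. It suffices to take $O=1$, $c_0=1$ and $\tau'\tilde\bw=\bw-\frac18\{\tau,t\}p+z_0$ with a suitable affine $z_0$.

To decide when \eqref{p} is solvable, consider the linear map $p\mapsto(A(\p)p,\Gamma p)$ between finite-dimensional spaces. The functionals annihilating its image are $(y_1,y_2)\mapsto cy_1-k(\p)y_2$ with $cA=k\Gamma$. Hence \eqref{p} is solvable exactly when $\hat k=0$ in every relation \eqref{red}. For \eqref{GDS} with $\Delta=0$, \eqref{ck} shows that this means $c\propto(-\delta m_1,1)$, which is \eqref{exc}.

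If \eqref{p} is not solvable, then $L$ contains no copy of the Virasoro algebra, or even of its simple subalgebra $\R[t]\p_t$. Indeed, $\pi$ has finite-dimensional image and would vanish on such a copy. The copy is perfect and the fields $X(\bg)+W(m)+\kappa J\bx\cdot\p+sR\p_R$ form a solvable algebra, so these components would vanish too. The remaining fields act affinely on $\bw$ at each fixed $(t,\bx,\psi)$. But $\R[t]\p_t$ has no nontrivial finite-dimensional representation.

For regular systems we can count all symmetries. Suppose $\kappa=0$ and $M\ne0$ at some point. By $AM=\Lambda A$, the matrices $M$ and $\Lambda$ have equal rank, and $A(\xi)$ maps $\im M\subset\ker\Gamma$ into $\im\Lambda$. The determinant of this restriction has a nontrivial complex zero, contradicting regularity. Thus
\begin{equation}\label{rigid}
\kappa=0\ \Rightarrow\ M=\Lambda=0,\qquad\quad \kappa=s=0\ \Rightarrow\ \nu=0 .
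\end{equation}
So \eqref{D2} contributes at most two constants.

It remains to count the solutions of $A(\p)z=0$, $\Gamma z=0$. By regularity, the transpose of $A|_{\ker\Gamma}$ gives an exact sequence on $\C P^1$,
\[
0\to\mathcal O(-2N)\to\mathcal O(-2)^N\to\mathcal O^{N-1}\to0 .
\]
The homogeneous polynomial solutions of degree $j$ are dual to the cokernel of the last map on sections of degree $j$. This cokernel has dimension $N-1$ for $j=0$. For $j\geq1$ it is $H^1(\mathcal O(j-2N))$, of dimension $\max(2N-1-j,0)$. Its vanishing at $j=2N-1$ shows that every smooth solution is a polynomial in $\bx$. The dimensions add up to $2N(N-1)$.

\begin{thm}\label{vir}
The algebra $L$ consists of the fields \eqref{Z} satisfying \eqref{D1} and \eqref{D2}. If \eqref{S} is reducible with $\hat k\ne0$, then $L$ contains no Virasoro algebra. In every other case it contains the KMV algebra $\{\mathcal T(f)\}\ltimes\mathfrak n$. For \eqref{GDS} the latter happens exactly when $\Delta\ne0$ or \eqref{exc} holds.

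For a regular system, $L$ is parametrized by $4+2N(N-1)$ arbitrary functions of $t$ and at most two constants.
\end{thm}

For \eqref{GDS} with $\Delta\ne0$, a solution of \eqref{p} is
\begin{gather*}
p=\frac{x^2}{\gamma\delta}\binom{a_1}{1-a_1}+\frac{y^2}{\gamma}\binom{a_2}{1-a_2},\\
a_1=\frac{n(m_1-n)+m_2(\lambda+\delta m_1)}{\Delta},\qquad
a_2=\frac{\delta m_1(n-1)-\lambda}{\delta\Delta}.
\end{gather*}
Note that $a_1-a_2=\Sigma/(\delta\Delta)$. The fields of \cite{GA} correspond to $a_1=a_2=\frac12$. The four further functions occur in the symmetries
\[
\bigl(h_0(t)+h_1(t)x+h_2(t)y+h_3(t)xy\bigr)(\p_w-\p_\phi),
\]
which exist for all parameter values. The $\xi_1\xi_2$ terms in the second equation of \eqref{D2} give $\kappa=0$. If also $\lambda m_2\ne0$, then $A\nu=2sb$ forces $\nu=0$ and $s=0$. So the eight functions exhaust $L$ when $\lambda m_2\Delta\neq0$.

\paragraph{The DS algebra as a subalgebra.}
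Consider the condition
\begin{equation}\label{e}
\hat Ae=0,\qquad \Gamma e=1\qquad\text{for some }e\in\R^N .
\end{equation}
For \eqref{GDS} it is \eqref{new}. If $\Delta\neq0$, then $\hat Ae_-\ne0$, so it reduces to $\delta^2\det\hat A=\Sigma=0$. Under \eqref{e}, the fields
\[
T(f)+X(\bg)+W(m)-(f'\bw+\theta_te)\cdot\p_\bw
\]
lie in $L$ and have the brackets of $\mathfrak d$.

We now prove the converse, for all systems \eqref{GDS} and all regular systems. Let $\mathfrak p\subset\mathfrak d$ consist of the elements with polynomial $f,\bg,m$. Suppose that $\iota:\mathfrak p\to L$ is an injective homomorphism and that \eqref{e} fails. No continuity of $\iota$ is assumed. By the nonexistence argument above, \eqref{p} is solvable.

\emph{Step 1: two properties of $L$.}
First, $\ker\pi$ is solvable. Its projection to the variables $(t,\bx,\psi)$ is solvable. The kernel of this projection is abelian in the regular case, by \eqref{rigid}. For \eqref{GDS} it consists of affine vector fields along the single direction $e_-$, and is again solvable.

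Second, every element with $\kappa=s=0$ has
\begin{equation}\label{H}
M=\beta(t)\Gamma,\qquad \nu=\nu(t),\qquad \Gamma\beta=\Gamma\nu=0
\end{equation}
for some column $\beta$. In the regular case this follows from \eqref{rigid}, so consider \eqref{GDS} with $\Delta=0$. Then $c\hat A=\hat k\Gamma=0$. As \eqref{e} fails, $\ker\hat A=\R e_-$, and so $\im\hat A=\ker c=\R e'$ for some $e'$.

We have $Ae_-=\ell(\xi)e'$ with $\ell\neq0$ and $\hat\ell=0$. Thus $\ell$ is a multiple of the nondegenerate form $\delta\xi_1^2-\xi_2^2$. Since $M$ and $\nu$ take values in $\R e_-$, the last two equations of \eqref{D2} show that they do not depend on $\bx$. Taking traces in $AM=\Lambda A$ gives $\Lambda\hat A=\hat AM=0$, so $\Lambda e'=0$. Hence $AMe_-=\Lambda Ae_-=0$ and $Me_-=0$. This proves \eqref{H}.

\emph{Step 2: normalization of $\iota$.}
On $\mathfrak p$, the operator $\ad T(1)$ differentiates the coefficient functions. It is surjective and locally nilpotent, so $\mathfrak p$ is perfect. Every nonzero ideal contains a nonzero element with constant coefficients. Bracketing it, if necessary, with $W(t)$ or some $X(t\bv)$ shows that the ideal contains $W(1)$.

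Shrink $I$ so that $\iota W(1)$ is nonzero on every slice $t=\mathrm{const}$. Then $\iota$ stays injective under further shrinking. The constants $\kappa,s$ vanish on commutators, hence on $\iota\mathfrak p$. Omitting the $\p_\bw$ components therefore gives a homomorphism $\bar\iota:\mathfrak p\to\mathfrak d$.

If $\pi\iota T(1)=0$, surjectivity of $\ad T(1)$ gives $\iota\mathfrak p\subset\ker\pi$, which is impossible because $\ker\pi$ is solvable. So we may shrink $I$ and conjugate by finite symmetries (time reversal if needed, then suitable $\tau$, $\ba$, $\Theta_0$) to obtain $\bar\iota T(1)=T(1)$. Then $\bar\iota T(t)-T(t)$ commutes with $T(1)$, so it has constant coefficients. After constant translations of $t$ and $\bx$ it is a multiple of $W(1)$.

Now $\bar\iota$ commutes with $\ad T(1)$, so its image lies in $\mathfrak p$. It also commutes with $\ad T(t)$, whose eigenvalues on $T(t^j)$, $X(t^j\bu)$, $W(t^j)$ are $j-1$, $j-\frac12$, $j$. Comparing eigenvalues and applying powers of $\ad T(1)$, we get
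\[
\bar\iota T(f)\in T(f)+\{W(m)\},\qquad \bar\iota X(t^j\bu)=X(t^jC\bu)
\]
for a constant matrix $C$. The bracket $[X(\bu),X(t\bv)]=\frac12\ip\bu\bv W(1)$ then gives
\[
\bar\iota W(1)=\epsilon W(1),\qquad \ip{C\bu}{C\bv}=\epsilon\ip\bu\bv
\]
for a constant $\epsilon$.

\emph{Step 3: $\epsilon\ne0$.}
Suppose $\epsilon=0$. Computing $[\iota X(\bu),\iota X(t\bv)]$ with \eqref{H} shows that $\iota W(1)=z(t,\bx)\cdot\p_\bw$, where $\Gamma z=0$. This field commutes with $\iota T(t-t_0)$. At $t=t_0$ this says $\frac12\bx\cdot\p z+z=0$. A smooth function on $\R^2$ that is homogeneous of degree $-2$ vanishes. So $\iota W(1)$ is zero on the slice $t=t_0$, a contradiction.

\emph{Step 4: construction of $e$.}
Fix $t_0\in I$ and take $f=(t-t_0)^3$. The fields $\iota T(f)$ and $\iota X(\bu)$ are tangent to the submanifold $t=t_0$, $\psi=0$. There they equal
\[
(\beta\Gamma\bw+z)\cdot\p_\bw,\qquad
\p_{C\bu}+(\beta_\bu\Gamma\bw+z_\bu)\cdot\p_\bw ,
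\]
where $\p_{C\bu}=C\bu\cdot\p$. By \eqref{D1}, $\Gamma z=-\frac34r+\mathrm{const}$ and $\Gamma z_\bu=0$. Using \eqref{H}, the double bracket $[\iota X(\bu),[\iota X(\bv),\iota T(f)]]$ restricts to
\[
\bigl(\p_{C\bu}\p_{C\bv}z-\beta_\bv\,\p_{C\bu}\Gamma z-\beta_\bu\,\p_{C\bv}\Gamma z\bigr)\cdot\p_\bw .
\]
By the relations of $\mathfrak p$ it also equals $\frac14\ip\bu\bv\,\iota W(f'')$. At $\bx=0$ the gradient of $\Gamma z$ vanishes, so $\p_{C\bu}\p_{C\bv}z(0)$ is $\ip\bu\bv$ times a fixed vector.

Since $\epsilon\ne0$, the quadratic Taylor part of $z$ at the origin is therefore $-\frac34r\,e$ for a constant vector $e$. Now \eqref{D1} gives $\Gamma e=1$ and $\hat Ae=0$. This contradicts the failure of \eqref{e}, and the converse is proved.

Lastly, for \eqref{GDS} the whole algebra $L$ is not isomorphic to $\mathfrak d$. Its solvable ideal $\ker\pi$ contains $\p_x$, $\p_y$ and $xy(\p_w-\p_\phi)$, whose double bracket is nonzero. On the other hand, every solvable ideal of $\mathfrak d$ lies in the two-step nilpotent algebra $\{X(\bg),W(m)\}$. To see this, note that $\{T(f)\}$ has no nonzero abelian ideal. An ideal containing $T(f)$ contains $T(f^2)$ and $T(tf^2)$, whose bracket is $T(f^4)$.

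\begin{thm}\label{sub}
Let \eqref{S} be a GDS system or a regular system. Then $L$ has a subalgebra isomorphic to the DS algebra if and only if \eqref{e} holds. For \eqref{GDS} this condition is \eqref{new}, and $L$ itself is never isomorphic to the DS algebra.
\end{thm}

For example, take $\delta=\lambda=1$, $n=0$, $m_1=2$, $m_2=-1$. These values satisfy the relation $(\lambda-1)(m_1-m_2)=n^2$ imposed in \cite{GA}, and they satisfy \eqref{new} with $\alpha=1$. They violate \eqref{old}. When $\Delta\Sigma\ne0$, the DS algebra is a quotient of $\{\mathcal T(f)\}\ltimes\mathfrak n$, and the theorem shows that this extension does not split.

\paragraph{Relation to the DS equations.}
Suppose there is a point map from \eqref{S} to a system with $\tilde N=1$. Theorem \ref{maps} gives $\tau'\tilde\Gamma M=\Gamma$ and $A_*M=\Lambda A$, where $A_*$ is a nonzero scalar form. This is a relation \eqref{red}. Conversely, under \eqref{red} the function $Q=\Gamma\bw$ satisfies $k(\p)Q=cb(\p)\rho$, so $\bw\mapsto Q$ is such a map.

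For \eqref{GDS} with $\Delta=0$, put
\[
q=w+\phi-\rho,\qquad \zeta=w+m_1\phi-\rho .
\]
By \eqref{ck}, the pair $(\psi,q)$ satisfies the DS type system
\begin{equation}\label{DS}
\begin{split}
&i\psi_t+\delta\psi_{xx}+\psi_{yy}=(\chi+\gamma)\rho\psi+\gamma q\psi,\\
&c_1q_{xx}+c_2m_1q_{yy}=c_2(1-m_1)\rho_{yy}.
\end{split}
\end{equation}
Moreover, for all parameter values the components $F_1,F_2$ of $F$ satisfy
\begin{align*}
(1-n)F_1+m_2F_2&=\ell_1(\p)\zeta+\Delta\,\phi_{xx},\\
\lambda F_1+(m_1-n)F_2&=-\ell_2(\p)\zeta+\Delta\,w_{yy}.
\end{align*}
So for $\Delta=0$ we have $\ell(\p)\zeta=0$, where $\ell$ is a nonzero one of the forms $\ell_1,\ell_2$. If $m_1\neq1$, the change $(w,\phi)\mapsto(q,\zeta)$ is invertible. The equations for $q$ and $\zeta$ are then independent combinations of $F_1$ and $F_2$, so they are equivalent to $F=0$.

The extra field cannot be removed invertibly. This follows from a dimension count of the kind introduced by Kolchin \cite{K}. The Kovalevskaya form of \eqref{S} shows that the $l$-jets of its solutions form a manifold $\mathcal E_l$ of dimension $3+(N+2)(l+1)^2$.

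Suppose two systems are related by mutually inverse local transformations whose new independent and dependent variables are smooth functions of the $j$-jet. For large $l$, the projection $\mathcal E_{l+2j}\to\mathcal E_l$ then factors smoothly through $\tilde{\mathcal E}_{l+j}$ on an open set. By Sard's theorem,
\[
(\tilde N+2)(l+j+1)^2\ge(N+2)(l+1)^2 .
\]
Letting $l\to\infty$ gives $\tilde N\ge N$, and by symmetry $\tilde N=N$.

\begin{thm}\label{rel}
A point map from \eqref{S} onto a DS type system exists if and only if \eqref{S} is reducible. For \eqref{GDS} this means $\Delta=0$. If $\Delta=0$ and $m_1\ne1$, then \eqref{GDS} is equivalent, by an invertible point transformation, to \eqref{DS} together with the uncoupled linear equation $\ell(\p)\zeta=0$.

Systems with different $N$, in particular the GDS and DS equations, are not related by any invertible transformation of finite order.
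\end{thm}

Under \eqref{old} one finds $\Delta=2n(1+m_1)$. So the passage from GDS to DS solutions by means of $q$, asserted in \cite{GA}, is valid there only if $n(1+m_1)=0$.

\paragraph{Integrability.}
The Painlev\'e test \cite{WTC} treats $\psi$ and $\bar\psi$ as independent. It requires formal Laurent solutions in $\varphi=x-\eta(t,y)$, with a pole along an arbitrary noncharacteristic analytic surface $\varphi=0$. Write
\[
\chi+\Gamma A^{-1}b=K_1/K_0 ,
\]
where $K_0,K_1$ are coprime binary forms of degree $d$, and suppose $d\ge3$. Multiplying $F=0$ by $\Gamma$ times the adjugate of $A$ gives
\[
H(\p)\bigl(K_0(\p)V-K_1(\p)\rho\bigr)=0,\qquad H=\det A/K_0 .
\]

Take a formal Laurent solution with $\psi=\psi_0\varphi^{-j}+\cdots$, where $j\ge1$ and $\psi_0\ne0$. Fix $t$, and suppose that the curve $\varphi=0$ is not a line. Near a generic point of it, none of $\omega,H,K_0,K_1$ vanishes on $\p\varphi=(1,-\eta_y)$. The equation $E=0$ gives
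\[
V=j(j+1)\,\omega(\p\varphi)\,\varphi^{-2}+\cdots .
\]

We use a formal version of the invertibility of noncharacteristic operators on microfunctions \cite{SKK}. Put $e_l=\varphi^l$ for $l<0$ and $e_l=\varphi^l\log\varphi$ for $l\ge0$. Let $\mathcal M$ be the space of formal series $\sum_{l\ge l_0}a_l(y)e_l$ with analytic coefficients, on which $\p_x,\p_y$ act modulo power series in $\varphi$.

Let $P$ be a form of degree $d'$ with $P(\p\varphi)$ nowhere zero. Then $P(\p)$ sends $a\,e_l$ to a nonzero constant times $P(\p\varphi)\,a\,e_{l-d'}$, plus terms of higher index. So $P(\p)$ is bijective on $\mathcal M$.

It follows that $K_0(\p)V=K_1(\p)\rho$ in $\mathcal M$. Define $\Phi\in\mathcal M$ by $K_1(\p)\Phi=V$. Then also $K_0(\p)\Phi=\rho$. The series $\Phi$ starts at index $d-2\ge1$. Hence $\Phi=G\log\varphi$, where $G$ is a power series in $\varphi$ of order exactly $d-2$. Since $V$ and $\rho$ contain no logarithms,
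\[
K_0(\p)G=K_1(\p)G=0 .
\]
Two coprime binary forms of degree $d$ generate all forms of degree $2d-1$. So $G$ is a nonzero polynomial in $x,y$ of degree at most $2d-2$. It vanishes to order $d-2$ along the curve. The curve is therefore algebraic, of degree at most $(2d-2)/(d-2)$.

For \eqref{GDS}, both
\begin{align*}
\det A&=\lambda\xi_1^4+(m_1+\lambda m_2-n^2)\xi_1^2\xi_2^2+m_1m_2\xi_2^4,\\
\gamma^{-1}\det A\cdot\Gamma A^{-1}b&=\lambda\xi_1^4+(1+m_1-2n)\xi_1^2\xi_2^2+m_2\xi_2^4
\end{align*}
are quadratic forms in $(\xi_1^2,\xi_2^2)$. Their resultant as such is $\lambda m_2\Delta^2$. When it is nonzero, $d=4$.

\begin{thm}\label{pain}
Let $d\geq3$. In every formal Laurent solution of \eqref{S} in which $\psi$ has a pole, the pole lies at each time on an algebraic curve of degree at most $(2d-2)/(d-2)$. The system therefore fails the Painlev\'e test. This applies to \eqref{GDS} whenever $\lambda m_2\Delta\ne0$, and the curves then have degree at most three.
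\end{thm}

We close with two comments. First, every GDS system with $\lambda m_2\Delta\ne0$ has a KMV algebra and fails the test. If also $\Sigma=0$, it even admits the DS algebra. This covers all the candidates \eqref{old} with $n(1+n)(1+m_1)(m_1+n)\ne0$. The criterion of Theorem \ref{vir} indicates why the symmetry does not detect integrability: it involves neither $\chi$ nor $b$, and so is independent of the nonlinear coupling.

Second, for $\lambda m_2\ne0$ and $m_1\neq1$, Theorems \ref{rel} and \ref{pain} show that a GDS system passing the test must be a DS type system accompanied by a free linear equation. The integrability of DS type systems was studied by Shul'man \cite{Sh}. We have not carried out the Painlev\'e test in the cases $\lambda m_2\Delta=0$.

\begin{thebibliography}{99}
\bibitem{BE} C. Babaoglu and S. Erbay, Int. J. Non-Linear Mech. \textbf{39} (2004) 941.
\bibitem{GA} F. G\"ung\"or and \"O. Aykanat, J. Math. Phys. \textbf{47} (2006) 013510; arXiv:nlin/0606055.
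\bibitem{CW} B. Champagne and P. Winternitz, J. Math. Phys. \textbf{29} (1988) 1.
\bibitem{G} F. G\"ung\"or, SIGMA \textbf{2} (2006) 014; arXiv:nlin/0602001.
\bibitem{LYC} B. Li, W.-C. Ye and Y. Chen, J. Math. Phys. \textbf{49} (2008) 103503.
\bibitem{GO} F. G\"ung\"or and C. \"Ozemir, J. Math. Phys. \textbf{57} (2016) 063502; arXiv:1511.04251.
\bibitem{EG} A. Eden and T. B. G\"urel, Physica D \textbf{259} (2013) 1.
\bibitem{PKE} R. O. Popovych, M. Kunzinger and H. Eshraghi, Acta Appl. Math. \textbf{109} (2010) 315; arXiv:math-ph/0611061.
\bibitem{KP} C. Kurujyibwami and R. O. Popovych, arXiv:2003.02781.
\bibitem{H} M. Henkel, J. Stat. Phys. \textbf{75} (1994) 1023.
\bibitem{K} E. R. Kolchin, Bull. Amer. Math. Soc. \textbf{70} (1964) 570.
\bibitem{WTC} J. Weiss, M. Tabor and G. Carnevale, J. Math. Phys. \textbf{24} (1983) 522.
\bibitem{SKK} M. Sato, T. Kawai and M. Kashiwara, in Lecture Notes in Math. \textbf{287}, Springer, 1973, p.~265.
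\bibitem{Sh} E. I. Shul'man, Theor. Math. Phys. \textbf{56} (1983) 720.
\end{thebibliography}

\end{document}
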